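\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\begin{document}

\title[Pseudo-differential operators of type (1,1)]{A short proof of the sharp $F_\infty$-estimate for pseudo-differential operators of type (1,1)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Park proved that operators of type $(1,1)$ and order $m$ map $F_\infty^{s+m,q}$ into $F_\infty^{s,q}$ for $s>d/\min(1,q)-d$, by means of a stronger inequality in which the side length of the cubes is fixed. We derive this inequality from one pointwise bound and Tonelli's theorem, without maximal functions, paraproducts or molecules. The $bmo$ endpoint and the twisted diagonal case follow in a few lines. We also prove sharpness by explicit examples, which cover the case $p=\infty$, $q\le1$ left open in Park's paper.
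\end{abstract}

\subjclass[2020]{Primary 42B35; Secondary 47G30}
\keywords{pseudo-differential operator, Triebel-Lizorkin spaces}

\maketitle

\section{\textbf{Introduction}}

We write $S$ and $S'$ for the Schwartz functions and the tempered distributions on $\mathbb{R}^d$. The class $\mathcal{S}^m_{1,1}$ consists of the smooth functions $a$ on $\mathbb{R}^d\times\mathbb{R}^d$ with
\[
|\partial_\xi^\alpha\partial_x^\beta a(x,\xi)|\le c_{\alpha,\beta}(1+|\xi|)^{m-|\alpha|+|\beta|}\quad\text{for all }\alpha,\beta,
\]
and such a symbol acts on $f\in S$ by
\[
T_{[a]}f(x)=\int_{\mathbb{R}^d}a(x,\xi)\widehat f(\xi)e^{2\pi i\langle x,\xi\rangle}\,d\xi .
\]
Ching \cite{Chi} found an operator of this type, with $m=0$, that is unbounded on $L^2$. Boundedness on Sobolev spaces of positive order is due to Stein (unpublished) and Meyer \cite{Me}. H\"ormander \cite{Ho} showed that $L^2$-Sobolev spaces of every order are allowed if, for some $C>1$, the Fourier transform of $a$ in $x$ satisfies the twisted diagonal condition
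\begin{equation}\label{twisted}
\widehat a(\eta,\xi)=0\quad\text{for}\quad C(|\eta+\xi|+1)\le|\xi|.
\end{equation}

Put $\tau_p:=d/\min(1,p)-d$ and $\tau_{p,q}:=\max(\tau_p,\tau_q)$. The work of Runst \cite{Ru}, Torres \cite{To} and Johnsen \cite{Jo} gives the following result, which we quote only as background.

\begin{theoremA}
Let $a\in\mathcal{S}^m_{1,1}$ and $0<p,q\le\infty$. Then $T_{[a]}:F_p^{s+m,q}\to F_p^{s,q}$ is bounded for $p<\infty$ and $s>\tau_{p,q}$, and $T_{[a]}:B_p^{s+m,q}\to B_p^{s,q}$ is bounded for $s>\tau_p$.
\end{theoremA}

When $p=\infty$ the operator cannot be extended from $S$ by density. Following Johnsen \cite{Jo,Jo1}, one takes the resolution of unity of Section \ref{statements}, sets $a_{j,k}(x,\xi):=(\phi_j*a(\cdot,\xi))(x)\widehat{\phi_k}(\xi)$, and defines
\begin{equation}\label{def}
T_{[a]}f:=\lim_{N\to\infty}\sum_{k=0}^N\sum_{j=0}^N T_{[a_{j,k}]}f
\end{equation}
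for those $f\in S'$ for which the limit exists in $S'$. With this definition Park \cite{Pa} extended Theorem A to $F_\infty^{s,q}$. His main theorem, Theorem \ref{main} below, says more than boundedness, since only cubes of one side length occur on either side of the inequality.

The proof in \cite{Pa} splits $T_{[a]}$ into three paradifferential series and sums them by two lemmas on series with spectra in annuli and in balls. Both steps depend on vector-valued inequalities for Peetre's maximal function and for a modified Hardy-Littlewood operator, which are the main results of the companion paper \cite{Pa1}. Another route to norm estimates is that of Torres \cite{To}; see \cite{BHYY} for a recent and much more general version. It rests on the molecular theory of Frazier and Jawerth \cite{FJ}.

In this paper we prove Theorem \ref{main} directly. In the $F_\infty^{s,q}$-norm the integral and the sum carry the same exponent $q$. Hence, once $|\Pi_jT_{[a]}\Pi_kf|^q$ is bounded by a convolution of $|\Pi_kf|^q$ with an integrable kernel, Tonelli's theorem does the work of the maximal inequalities. One such bound covers all pairs $(j,k)$, so the symbol need not be split in $x$. The same bound shows that the limit \eqref{def} exists.

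The individual tools are known. Applying Nikol'skii's inequality to the product of a kernel and a band-limited function is Marschall's idea \cite{Ma}; see \cite[Proposition 4.1]{Jo}, which is the closest predecessor of our argument. There the outcome is majorized by a maximal function, and we stop before that step. Kernel bounds for $\Pi_jT_{[a]}\Pi_k$ are standard almost orthogonality estimates; compare \cite{FJ}, and \cite{Ni}, where they are combined with the Fefferman-Stein inequality for toroidal symbols of type $(1,0)$. Convolutions with the kernels \eqref{weights} were used in place of maximal functions by Diening, H\"ast\"o and Roudenko \cite{DHR}. Hyt\"onen and Kaiser \cite{HK} proved a $T1$ theorem on reflexive Triebel-Lizorkin spaces without maximal functions or atoms.

We also give short proofs of the negative results of \cite{Pa}. We use Ching's symbol, as Park does. In place of his random functions we take lattices of bumps modelled on the deterministic examples of Christ and Seeger \cite[Section 5]{CS}, which were applied to maximal functions in \cite{Pa1}.

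Section \ref{statements} contains the statements. The whole proof of Theorem \ref{main} consists of Sections \ref{lemmas} and \ref{mainproof}. The rest of Section \ref{positive} treats the other positive results, and Section \ref{negative} treats the negative ones.

\section{\textbf{Statements of main results}}\label{statements}

\subsection*{Notations}
Let $\mathbb{N}=\{1,2,\dots\}$, $\mathbb{N}_0=\mathbb{N}\cup\{0\}$, $j\wedge k=\min(j,k)$ and $t_+=\max(t,0)$. The spectrum of a distribution is the support of its Fourier transform. We denote by $\mathcal{D}_\mu$ the family of dyadic cubes of side length $2^{-\mu}$, and for measurable $U\ge0$ we put
\[
[U]_\mu:=\sup_{P\in\mathcal{D}_\mu}\frac1{|P|}\int_PU(x)\,dx .
\]
Constants implicit in $\lesssim$ and $\approx$ do not depend on $f$, $j$, $k$ or $\mu$, unless a subscript says so.

\subsection*{Function spaces}
Fix $\phi\in S$ with spectrum in $\{1/2\le|\xi|\le2\}$ such that $\sum_{k\in\mathbb{Z}}\widehat\phi(2^{-k}\xi)=1$ for $\xi\ne0$. Let $\phi_k:=2^{kd}\phi(2^k\cdot)$ for $k\ge1$, let $\widehat{\phi_0}:=1-\sum_{k\ge1}\widehat{\phi_k}$, and let $\Pi_kf:=\phi_k*f$. The function $\phi_k^*:=\phi_{k-1}+\phi_k+\phi_{k+1}$, where $\phi_{-1}:=0$, satisfies $\phi_k^**\phi_k=\phi_k$.

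The quasi-norms of $f$ in $B_p^{s,q}$ and $F_p^{s,q}$ are those of $\{2^{ks}\Pi_kf\}_{k\ge0}$ in $l^q(L^p)$ and $L^p(l^q)$ respectively, except that for $q<\infty$
\[
\|f\|_{F_\infty^{s,q}}:=\|\Pi_0f\|_{L^\infty}+\sup_{\mu\in\mathbb{N}}\Big[\sum_{k\ge\mu}|2^{ks}\Pi_kf|^q\Big]_\mu^{1/q}.
\]
A function $u$ is in $bmo$ if its mean oscillations over cubes of side length less than $1$, and the averages of $|u|$ over all other cubes, are bounded.

\subsection{Positive results}
The next four statements are Theorem 2.1, Corollary 2.2, Theorem 2.4 and Theorem 2.5 of \cite{Pa}.

\begin{theorem}\label{main}
Let $m\in\mathbb{R}$, $a\in\mathcal{S}^m_{1,1}$, $0<q<\infty$, $s>\tau_q$ and $\mu\in\mathbb{N}$. Then
\begin{multline}\label{mainineq}
\Big[\sum_{j\ge\mu}|2^{js}\Pi_jT_{[a]}f|^q\Big]_\mu^{1/q}\\
\lesssim\sup_{0\le k<\mu}\|2^{k(s+m)}\Pi_kf\|_{L^\infty}+\Big[\sum_{k\ge\mu}|2^{k(s+m)}\Pi_kf|^q\Big]_\mu^{1/q},
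\end{multline}
with a constant independent of $\mu$. The limit \eqref{def} exists for every $f\in S'$ for which the right side is finite.
\end{theorem}

\begin{corollary}\label{cor}
If $a\in\mathcal{S}^m_{1,1}$, $0<q<\infty$ and $s>\tau_q$, then $T_{[a]}:F_\infty^{s+m,q}\to F_\infty^{s,q}$ is bounded.
\end{corollary}

\begin{theorem}\label{bmo}
If $a\in\mathcal{S}^m_{1,1}$, then $T_{[a]}:F_\infty^{m,1}\to bmo$ is bounded.
\end{theorem}

\begin{theorem}\label{alls}
If $a\in\mathcal{S}^m_{1,1}$ satisfies \eqref{twisted}, then the conclusion of Corollary \ref{cor} holds for all $s\in\mathbb{R}$.
\end{theorem}

\subsection{Negative results}
In the next two theorems $m\in\mathbb{R}$, and $a\in\mathcal{S}^m_{1,1}$ is the symbol \eqref{ching}.

\begin{theorem}\label{sharp1}
Let $0<q<\infty$, $s\le\tau_q$ and $\mu\in\mathbb{N}$. Then the left side of \eqref{mainineq} is unbounded on the set of trigonometric polynomials $f$ with $\|f\|_{F_\infty^{s+m,q}}\le1$.
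\end{theorem}

By \eqref{sup} below, the right side of \eqref{mainineq} is bounded on this set. So both \eqref{mainineq} and Corollary \ref{cor} fail for $s\le\tau_q$. The failure of \eqref{mainineq} is due to Park \cite[Theorem 2.7]{Pa}. That of the corollary was left open for $q\le1$ in \cite[Remark 2.3]{Pa}. The last statement is \cite[Theorem 2.6]{Pa}.

\begin{theorem}\label{sharp2}
Let $0<p,q\le\infty$.
\begin{enumerate}
\item If $s\le\tau_{p,q}$, and $p<\infty$ or $p=q=\infty$, then $T_{[a]}$ is not bounded from $F_p^{s+m,q}$ to $F_p^{s,q}$.
\item If $s\le\tau_p$, then $T_{[a]}$ is not bounded from $B_p^{s+m,q}$ to $B_p^{s,q}$.
\end{enumerate}
\end{theorem}

\section{\textbf{Convolution inequalities and key lemma}}\label{lemmas}

\subsection{Convolution inequalities}
For $k\in\mathbb{N}_0$ and $M>d$ let
\begin{equation}\label{weights}
w_{k,M}(x):=2^{kd}(1+2^k|x|)^{-M},\qquad w_k:=w_{k,d+1}.
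\end{equation}
The integral of $w_{k,M}$ is finite and independent of $k$.

\begin{lemma}\label{conv}
We have $w_{j,M}*w_{k,M}\lesssim_M w_{j\wedge k,M}$. Moreover, $[U]_\mu\approx\sup_x w_\mu*U(x)$ for $U\ge0$.
\end{lemma}

\begin{proof}
Let $j\le k$ and consider $\int w_{j,M}(x-y)w_{k,M}(y)\,dy$. If $|x|\le2^{-j}$ or $|y|\le|x|/2$, the first factor is $\lesssim w_{j,M}(x)$. Otherwise the second factor is $\lesssim2^{k(d-M)}|x|^{-M}\lesssim w_{j,M}(x)$. In each case we integrate the remaining factor.

The second claim holds because $w_\mu(x-y)\gtrsim|P|^{-1}$ for $x,y\in P\in\mathcal{D}_\mu$, while $\sum_{P\in\mathcal{D}_\mu}|P|\sup_{y\in P}w_\mu(x-y)\lesssim1$ for all $x$.
\end{proof}

The next lemma is the first step in the proof of Marschall's inequality. Recall that a tempered distribution with compact spectrum is a smooth function whose derivatives all have polynomial growth.

\begin{lemma}\label{nik}
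Let $0<q<\infty$, $r:=\min(1,q)$ and $k,l\in\mathbb{N}_0$. Suppose that $\kappa\in S$ and $g\in S'$ have spectra in $\{|\xi|\le2^{k+2}\}$, and that $|\kappa|\le w_{l,(d+1)/r}$. Then
\[
|\kappa*g(x)|^q\lesssim2^{(k-l)\tau_qq}\,w_l*|g|^q(x),
\]
with a constant depending only on $d$ and $q$.
\end{lemma}

\begin{proof}
The Schwartz function $h(y):=\kappa(x-y)g(y)$ has spectrum in $\{|\xi|\le2^{k+3}\}$. Hence $\|h\|_{L^\infty}\le\|\widehat h\|_{L^1}\lesssim2^{kd}\|h\|_{L^1}$, and so $\|h\|_{L^1}\lesssim(2^{kd}\|h\|_{L^1})^{1-r}\int|h|^r$. It follows that
\[
|\kappa*g(x)|^r\le\|h\|_{L^1}^r\lesssim2^{kd(1-r)}\int|h|^r\le2^{(k-l)d(1-r)}\,w_l*|g|^r(x).
\]
Now raise this to the power $q/r\ge1$, and use H\"older's inequality and $d(1-r)/r=\tau_q$.
\end{proof}

\subsection{Key lemma}
Let $a\in\mathcal{S}^m_{1,1}$, and let $T_k$ be the operator with symbol $a(x,\xi)\widehat{\phi_k}(\xi)$. It is defined for all $f\in S'$, and
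\begin{equation}\label{Tk}
\begin{split}
T_kf(x)&=\int K_k(x,y)\Pi_kf(y)\,dy,\\
K_k(x,y)&:=\int a(x,\xi)\widehat{\phi_k^*}(\xi)e^{2\pi i\langle x-y,\xi\rangle}\,d\xi .
\end{split}
\end{equation}
In the last integral $1+|\xi|\approx2^k$. Each $x$-derivative therefore costs a factor $2^k$, and each integration by parts in $\xi$ gives a factor $(2^k|x-y|)^{-1}$. Thus
\begin{equation}\label{kernel}
|\partial_x^\beta K_k(x,y)|\lesssim_{\beta,M}2^{k(m+|\beta|)}w_{k,M}(x-y)\qquad\text{for all $\beta$ and $M>d$}.
\end{equation}
From now on we write
\[
U_k:=|2^{k(s+m)}\Pi_kf|^q .
\]

\begin{lemma}\label{key}
Let $0<q<\infty$ and $\epsilon:=s-\tau_q>0$. For all $f\in S'$ and $j,k\in\mathbb{N}_0$,
\begin{equation}\label{keyineq}
|2^{js}\Pi_jT_kf|^q\lesssim2^{-\epsilon q|j-k|}\,w_{j\wedge k}*U_k .
\end{equation}
The constant depends on $a$ only through finitely many of the $c_{\alpha,\beta}$.
\end{lemma}

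\begin{proof}
We have $\Pi_jT_kf(x)=\int K_{j,k}(x,y)\Pi_kf(y)\,dy$, where $K_{j,k}(\cdot,y):=\phi_j*K_k(\cdot,y)$. Fix $J\in\mathbb{N}$ with $2J\ge s+\epsilon$. We claim that
\begin{equation}\label{twoscale}
|K_{j,k}(x,y)|\lesssim_M2^{km-2J(j-k)_+}\,w_{j\wedge k,M}(x-y).
\end{equation}
For $j\le k$ this follows from $|\phi_j|\lesssim w_{j,M}$, \eqref{kernel} and Lemma \ref{conv}. For $j>k$ write $\phi=\Delta^J\gamma$ with $\gamma\in S$, which is possible because $\widehat\phi$ vanishes near $0$. Then
\[
K_{j,k}(\cdot,y)=2^{-2Jj}\big(2^{jd}\gamma(2^j\cdot)\big)*\Delta_x^JK_k(\cdot,y),
\]
and the same argument applies.

Fix $x$. The formula
\begin{equation}\label{Kjk}
K_{j,k}(x,y)=\int\Pi_j\big(a(\cdot,\xi)e^{2\pi i\langle\cdot,\xi\rangle}\big)(x)\,\widehat{\phi_k^*}(\xi)e^{-2\pi i\langle y,\xi\rangle}\,d\xi
\end{equation}
shows that $\kappa(y):=K_{j,k}(x,x-y)$ is a Schwartz function with spectrum in $\{|\xi|\le2^{k+2}\}$. By \eqref{twoscale}, Lemma \ref{nik} applies to a multiple of $\kappa$, with $g=\Pi_kf$ and $l=j\wedge k$. It gives
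\begin{equation}\label{raw}
|2^{js}\Pi_jT_kf(x)|^q\lesssim\big(2^{(j-k)s-2J(j-k)_++\tau_q(k-j)_+}\big)^q\,w_{j\wedge k}*U_k(x).
\end{equation}
The factor in parentheses is at most $2^{-\epsilon|j-k|}$.
\end{proof}

\section{\textbf{Proof of positive results}}\label{positive}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}
Let $A<\infty$ be the right side of \eqref{mainineq}.

\subsubsection*{Existence of the limit}
By Lemma \ref{conv}, $w_\mu*U_k\lesssim A^q$ for every $k$. Since $w_{j\wedge k}\le2^{jd}w_0\le2^{jd+\mu}w_\mu$, \eqref{keyineq} gives
\[
\|\Pi_jT_kf\|_{L^\infty}\lesssim_\mu2^{j(d/q+\epsilon-s)}2^{-\epsilon k}A .
\]
For $\varphi\in S$ the norms $\|\phi_j^*(-\cdot)*\varphi\|_{L^1}$ decay faster than any power of $2^{-j}$. Hence
\begin{equation}\label{tail}
|\langle T_kf,\varphi\rangle|\le\sum_{j\ge0}\|\Pi_jT_kf\|_{L^\infty}\|\phi_j^*(-\cdot)*\varphi\|_{L^1}\lesssim_{\mu,\varphi}2^{-\epsilon k}A .
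\end{equation}

The double sum in \eqref{def} equals $\sum_{k\le N}T_k^{(N)}f$, where $T_k^{(N)}$ is formed like $T_k$ from the symbol $a^{(N)}(\cdot,\xi):=2^{Nd}\phi_0(2^N\cdot)*a(\cdot,\xi)$. These symbols are bounded in $\mathcal{S}^m_{1,1}$ and tend to $a$ pointwise. So \eqref{kernel} and \eqref{tail} hold for them uniformly in $N$, and $T_k^{(N)}f\to T_kf$ in $S'$ by dominated convergence in \eqref{Tk}. By dominated convergence in $k$, the limit \eqref{def} exists and
\[
T_{[a]}f=\sum_{k\ge0}T_kf\quad\text{in }S'.
\]
In particular, $\Pi_jT_{[a]}f=\sum_k\Pi_jT_kf$ pointwise.

\subsubsection*{The inequality}
Put $\delta:=\epsilon q/2$. Summing a geometric series shows that $|\sum_kz_k|^q\lesssim\sup_k2^{\delta|j-k|}|z_k|^q$ for complex numbers $z_k$. Hence \eqref{keyineq} yields
\[
V_j:=|2^{js}\Pi_jT_{[a]}f|^q\lesssim\sum_{k\ge0}2^{-\delta|j-k|}\,w_{j\wedge k}*U_k .
\]
For $j\ge\mu$, Lemma \ref{conv} gives $w_\mu*w_{j\wedge k}\lesssim w_{\mu\wedge k}$. By Tonelli's theorem,
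\begin{align*}
w_\mu*\sum_{j\ge\mu}V_j&\lesssim\sum_{k\ge0}\Big(\sum_{j\ge\mu}2^{-\delta|j-k|}\Big)w_{\mu\wedge k}*U_k\\
&\lesssim\sum_{k<\mu}2^{-\delta(\mu-k)}\|U_k\|_{L^\infty}+w_\mu*\sum_{k\ge\mu}U_k ,
\end{align*}
with constants independent of $\mu$. Taking the supremum over $\mathbb{R}^d$ and using the second part of Lemma \ref{conv}, we obtain \eqref{mainineq}. \qed

\subsection{Proof of Corollary \ref{cor}}
Lemma \ref{nik}, with $\kappa$ a multiple of $\phi_k^*$, $g=\Pi_kf$ and $l=k$, gives $U_k\lesssim w_k*U_k\lesssim[U_k]_k$. Therefore, for any real $s$,
\begin{equation}\label{sup}
\sup_{k\ge0}\|U_k\|_{L^\infty}\lesssim\|f\|_{F_\infty^{s+m,q}}^q .
\end{equation}
So the right side of \eqref{mainineq} is $\lesssim\|f\|_{F_\infty^{s+m,q}}$ for every $\mu$. Also, \eqref{keyineq} with $j=0$ gives $\|\Pi_0T_{[a]}f\|_{L^\infty}\lesssim\sum_k2^{-\epsilon k}\|f\|_{F_\infty^{s+m,q}}$. \qed

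\subsection{Proof of Theorem \ref{bmo}}
Let $s=0$, $q=1$ and $\|f\|_{F_\infty^{m,1}}=1$. By \eqref{kernel},
\[
|T_kf|+|T_k^{(N)}f|+2^{-k}|\nabla T_kf|\lesssim w_k*U_k ,
\]
and by Lemma \ref{conv},
\begin{equation}\label{high}
\Big[\sum_{k\ge\mu}w_k*U_k\Big]_\mu\lesssim\Big[\sum_{k\ge\mu}U_k\Big]_\mu\lesssim1,\qquad\mu\in\mathbb{N}_0 .
\end{equation}
The case $\mu=0$ gives $\sum_k\int(w_k*U_k)|\varphi|<\infty$ for $\varphi\in S$, so $T_{[a]}f=\sum_kT_kf$ by dominated convergence as before. It also bounds the averages of $|T_{[a]}f|$ over cubes of side length at least $1$.

Now let $Q$ have side length in $[2^{-\mu},2^{1-\mu})$, where $\mu\ge1$. By \eqref{high}, the average of $\sum_{k\ge\mu}|T_kf|$ over $Q$ is $\lesssim1$. By the gradient bound and \eqref{sup}, the oscillation of $\sum_{k<\mu}T_kf$ on $Q$ is $\lesssim\sum_{k<\mu}2^{k-\mu}\le1$. \qed

\subsection{Proof of Theorem \ref{alls}}
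Choose $k_0\in\mathbb{N}$ with $2^{k_0}\ge12C$, and let $k>j+k_0$. If $\zeta\in\operatorname{supp}\widehat{\phi_j}$ and $\xi\in\operatorname{supp}\widehat{\phi_k^*}$, then $C(|\zeta|+1)\le3C2^j<|\xi|$. The Fourier transform of $a(\cdot,\xi)e^{2\pi i\langle\cdot,\xi\rangle}$ is $\widehat a(\zeta-\xi,\xi)$, so \eqref{twisted} and \eqref{Kjk} give $K_{j,k}=0$.

For $k\le j+k_0$ we use \eqref{raw}, which is valid for all $s$ and $J$, with $2J\ge s+1$. Thus \eqref{keyineq} holds with $\epsilon=1$. The symbols $a^{(N)}$ satisfy \eqref{twisted} with the same $C$, so the proofs of Theorem \ref{main} and Corollary \ref{cor} apply unchanged. \qed

\section{\textbf{Proof of negative results}}\label{negative}

\subsection*{Construction of the symbol}
Let $\theta$ be smooth, supported in $\{|\xi|\le1/4\}$ and equal to $1$ on $\{|\xi|\le1/8\}$. With $e_1:=(1,0,\dots,0)$, put
\begin{equation}\label{ching}
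a(x,\xi):=\sum_{n\ge1}2^{nm}\theta(2^{-n}\xi-e_1)e^{-2\pi i2^nx_1}.
\end{equation}
The terms have disjoint supports, on which $|\xi|\approx2^n$, so $a\in\mathcal{S}^m_{1,1}$. Let $\{g_n\}$ be a finite family of Schwartz functions or trigonometric polynomials, with the spectrum of $g_n$ in $\{|\xi|\le2^{n-3}\}$. Then
\begin{equation}\label{test}
f:=\sum_n2^{-n(s+m)}e^{2\pi i2^nx_1}g_n\quad\text{satisfies}\quad T_{[a]}f=\sum_n2^{-ns}g_n .
\end{equation}
All our test functions have this form. Define $\psi\in S$ by $\widehat\psi(\xi):=\theta(4\xi)$, so that
\begin{equation}\label{psi}
\Pi_j\big(\psi(2^n\cdot)\big)=2^{(j-n)d}\phi(2^j\cdot),\qquad1\le j\le n-6 .
\end{equation}
Since $\phi$ is real analytic, it does not vanish identically on any nonempty open set.

\subsection{Proof of Theorem \ref{sharp1}}\label{periodic}
If $q>1$, then $s\le0$, and we take $g_n(x)=e^{2\pi i2^\mu x_1}$ for $\mu+3\le n<\mu+3+L$. The $U_k$ are uniformly bounded and at most $L+2$ of them are nonzero, so $\|f\|_{F_\infty^{s+m,q}}\lesssim L^{1/q}$. On the other hand $|2^{\mu s}\Pi_\mu T_{[a]}f|\ge L$, because $\widehat\phi(e_1)=1$. Let $L\to\infty$.

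Now let $q\le1$ and $s\le d/q-d$. For a large integer $N$ put
\[
g_n(x):=\sum_{z\in\mathbb{Z}^d}\psi(2^nx-2^Nz),\qquad n\in I:=\{\mu+lN:1\le l\le2^{Nd}\}.
\]
This function has period $2^{N-n}\le2^{-\mu}$ in each variable. By Poisson summation it is a trigonometric polynomial whose nonzero frequencies satisfy $2^{n-N}\le|\xi|\le2^{n-4}$.

\subsubsection*{Upper bound}
The function
\[
H_n(x):=\sum_{z\in\mathbb{Z}^d}(1+|2^nx-2^Nz|)^{-d-1}
\]
is $\lesssim1$, has the same period as $g_n$, and has mean $\approx2^{-Nd}$. We have $U_k=0$ unless $|k-n|\le1$ for some $n\in I$. In that case $U_k\lesssim H_n$, by Lemma \ref{conv} with $M=(d+1)/q$ and the subadditivity of $t\mapsto t^q$.

Let $\nu\in\mathbb{N}$ and $P\in\mathcal{D}_\nu$. If $n\ge\nu+N$, then $P$ is a union of period cubes of $H_n$. At most two other $n\in I$ satisfy $n\ge\nu-1$. Hence $[\sum_{k\ge\nu}U_k]_\nu\lesssim|I|2^{-Nd}+2=3$, and so $\|f\|_{F_\infty^{s+m,q}}\lesssim1$ uniformly in $N$.

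\subsubsection*{Lower bound}
As $\lambda\to\infty$, $\sum_z\phi(y-\lambda z)\to\phi(y)$ uniformly on $[0,1]^d$. So there is $c\in\mathbb{N}$ such that $\int_{[0,1]^d}|\sum_z\phi(y-\lambda z)|^q\,dy\gtrsim1$ for $\lambda\ge2^c$.

Let $n\in I$ and $n-N+c\le j\le n-6$. Then $\Pi_jg_{n'}=0$ for all other $n'\in I$, and \eqref{psi} gives
\[
2^{js}\Pi_jT_{[a]}f(x)=2^{(j-n)(s+d)}\sum_{z\in\mathbb{Z}^d}\phi(2^jx-2^{j-n+N}z).
\]
Integrating only over $[0,2^{-j}]^d$, we see that the mean of $|2^{js}\Pi_jT_{[a]}f|^q$ over a period cube, and hence over any $P\in\mathcal{D}_\mu$, is
\[
\gtrsim2^{-Nd}2^{(n-j)(d-(s+d)q)}\ge2^{-Nd}.
\]
There are $2^{Nd}(N-c-5)$ such indices $j$, all larger than $\mu$. So the left side of \eqref{mainineq} is $\gtrsim N^{1/q}$. \qed

\subsection{Proof of Theorem \ref{sharp2}}
For the spaces in this theorem, different choices of $\phi$ give equivalent quasi-norms \cite[2.3.2]{Tr}. We may thus assume that $\widehat\phi\ge0$ and that $\widehat\phi=1$ on $\{7/8\le|\xi|\le9/8\}$. Then $|2^{n(s+m)}\Pi_nf|=|g_n|$ in \eqref{test}, so
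\[
\|f\|_{F_p^{s+m,q}}=\|\{g_n\}\|_{L^p(l^q)},\qquad\|f\|_{B_p^{s+m,q}}=\|\{g_n\}\|_{l^q(L^p)} .
\]
The following four cases cover the theorem. In the first three we let $L\to\infty$.

\subsubsection*{Both scales, $p,q>1$ and $s\le0$}
Take $g_n=\psi$ for $1\le n\le L$. Then $f$ has norm $\approx L^{1/q}$, and $T_{[a]}f$ has norm $\gtrsim L$.

\subsubsection*{Both scales, $p\le1$ and $s\le d/p-d$}
The $L^p$-norm of $g_n:=2^{nd/p}\psi(2^n\cdot)$ is independent of $n$. For $1\le j\le n-6$, \eqref{psi} gives
\[
2^{(j-n)s}\Pi_jg_n=2^{(n-j)(d/p-d-s)}2^{jd/p}\phi(2^j\cdot),
\]
and this function has $L^p$-norm $\gtrsim1$ on the shell $\{2^{-j-1}<|x|\le2^{-j}\}$. If only $n=L$ is used, then $f$ has norm $\approx1$, while $\|T_{[a]}f\|_{F_p^{s,q}}\gtrsim L^{1/p}$ and $\|T_{[a]}f\|_{B_p^{s,q}}\gtrsim L^{1/q}$. For $B_p^{s,\infty}$ use all $n$ with $7\le n\le L$. Then $\|f\|_{B_p^{s+m,\infty}}\approx1$ and $\|\Pi_1T_{[a]}f\|_{L^p}\gtrsim L$.

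\subsubsection*{$B$-spaces, $q\le1<p$ and $s\le0$}
Use the single function
\[
g_L(x):=\sum_{j=1}^{L-4}e^{2\pi i2^jx_1}\psi(x-je_1).
\]
From $\|g_L\|_{L^\infty}\lesssim1$ and $\|g_L\|_{L^1}\lesssim L$ we get $\|g_L\|_{L^p}\lesssim L^{1/p}$. Since $\Pi_jg_L$ is the $j$th summand, $\|T_{[a]}f\|_{B_p^{s,q}}\gtrsim L^{1/q}$.

\subsubsection*{$F$-spaces, $q\le1$, $q<p<\infty$ and $s\le d/q-d$}
Take the periodic functions $g_n$ of Section \ref{periodic} with $\mu=1$, and use $\psi(t\cdot)g_n$, $0<t<1$, in \eqref{test}. For a trigonometric polynomial $G$ and every $M$,
\[
\Pi_j\big(\psi(t\cdot)G\big)(x)=\psi(tx)\Pi_jG(x)+O_{G,M}\big(t(1+t|x|)^{-M}\big),
\]
and only finitely many $j$ contribute. Also $t^d\int|\psi(tx)|^pW(x)\,dx\to\|\psi\|_{L^p}^p\int_{[0,1]^d}W$ as $t\to0$, for continuous $\mathbb{Z}^d$-periodic $W$. So boundedness of $T_{[a]}$ would imply
\[
\Big\|\Big\{2^{js}\Pi_j\sum_{n\in I}2^{-ns}g_n\Big\}_{j\ge0}\Big\|_{L^p([0,1]^d;l^q)}\lesssim\|\{g_n\}_{n\in I}\|_{L^p([0,1]^d;l^q)}
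\]
uniformly in $N$. Since $p>q$, the left side is $\gtrsim N^{1/q}$ by Section \ref{periodic}.

To bound the right side, let $X_n(x)$ be the supremum of $H_n$ over the cube of $\mathcal{D}_n$ containing $x$. Then $|g_n|^q\lesssim X_n\lesssim H_n$. The function $X_n$ depends only on the binary digits of $x_1,\dots,x_d$ in places $n-N+1,\dots,n$, and these blocks are disjoint for different $n\in I$. Hence, with $C_1$ independent of $N$,
\[
\int_{[0,1]^d}\exp\Big(\sum_{n\in I}X_n\Big)=\prod_{n\in I}\int_{[0,1]^d}e^{X_n}\le(1+C_12^{-Nd})^{2^{Nd}}\le e^{C_1}.
\]
Thus $\sum_n|g_n|^q$ is bounded in $L^{p/q}([0,1]^d)$ uniformly in $N$, which is a contradiction. \qed

\end{document}
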